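\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\ess}[1]{{#1}^{\mathrm{ess}}}
\newcommand{\trc}[1]{{#1}^{\mathrm{tr}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Polynomial convexity of open Whitney umbrellas]
{A short proof that open Whitney umbrellas are locally polynomially convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Mitrea and Shafikov that every open
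Whitney umbrella in $\cx^2$ is locally polynomially convex at its singularity.
It relies only on Rossi's local maximum principle and Runge's theorem, and it
applies to umbrellas of class $C^2$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The purpose of this note is to give a simpler proof of a theorem of Mitrea and
Shafikov~\cite{MS} on the polynomial hulls of open Whitney umbrellas. Let
$(x+iy,u+iv)$ be the coordinates in $\cx^2$ and let
$\omega=dx\wedge dy+du\wedge dv$. The \emph{standard umbrella} $\Sigma$ is the
image of the map $\pi:\rl^2_{(t,s)}\to\rl^4_{(x,u,y,v)}$,
\begin{equation}\label{e.pi}
\pi(t,s)=\Bigl(ts,\ \tfrac23t^3,\ t^2,\ s\Bigr).
\end{equation}
This map is proper and injective, has rank two away from the origin, and pulls
$\omega$ back to zero. Thus $\Sigma\setminus\{0\}$ is an embedded Lagrangian
surface. An \emph{open Whitney umbrella} is the image of $\Sigma$ under a
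symplectomorphism $\phi$ defined near the origin; after a translation,
$\phi(0)=0$. We write $\B_r$ for the open ball of radius $r$ about the origin.

\begin{theorem}\label{t.main}
Let $\phi$ be any symplectomorphism of class $C^2$ between neighbourhoods of
the origin in $\cx^2$, with $\phi(0)=0$. If $r>0$ is small enough, then
$\phi(\Sigma)\cap\overline{\B}_r$ and all its compact subsets are polynomially
convex. In particular, $\phi(\Sigma)$ is locally polynomially convex at the
origin.
\end{theorem}

Shafikov and Sukhov obtained local polynomial convexity for generic $\phi$,
first in the real-analytic category \cite{SS1} and then in the smooth one
\cite{SS2}. Mitrea and Shafikov \cite{MS} proved it for all smooth $\phi$,
confirming a conjecture of Nemirovski. As in these papers, the theorem has a
consequence for approximation.

\begin{cor}\label{c.approx}
For $\phi$ and $r$ as in Theorem~\ref{t.main}, holomorphic polynomials are
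dense in the space of continuous functions on
$\phi(\Sigma)\cap\overline{\B}_r$.
\end{cor}

To our knowledge, the proof in \cite{MS} is the only earlier one that covers
every smooth $\phi$. It places the umbrella in a strictly pseudoconvex
hypersurface and expands the resulting characteristic vector field in a power
series. The phase portrait is then found by means of a theorem of Brunella and
Miari \cite{BM} and Bruno's normal forms \cite{B}. A theorem of Duval
\cite{Duv} (see also J\"oricke \cite{Jor}), based on Oka's characterization of
hulls, confines the trace of the hull to two arcs, and the theory of hulls of
rectifiable curves finishes the argument.

We keep two ingredients of that proof. One is the use of the trace together
with Rossi's principle, as in \cite{Duv,SS1}. The other is the pair of
functions $\rho$ and $g$ in \eqref{e.rhog}, which vanish on the umbrella:
$\rho$ was introduced in \cite{SS1}, and its perturbation $\rho+\e g$ in
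\cite{MS}. The new point is to use $\rho+\e g$ and $\rho-\e g$ \emph{at the
same time}. They trap the hull in a wedge whose edge is the umbrella. In a
wedge, Duval's theorem can be replaced by a variant that is proved with two
explicit quadratic polynomials (Proposition~\ref{p.key}). Moreover, the
characteristic foliation need not be computed. We use instead the Hamiltonian
vector field of $g$, which is tangent to the umbrella and has the first
integral $t^3s$, whatever $\phi$ may be.

The corollary follows from a theorem of O'Farrell, Preskenis and Walsh
\cite{OPW}: if $K$ is polynomially convex, $K_0\subset K$ is closed, and
$K\setminus K_0$ is locally contained in a totally real submanifold, then a
continuous function on $K$ is a uniform limit of polynomials as soon as its
restriction to $K_0$ is. One takes $K_0=\{0\}$.

Open Whitney umbrellas owe their importance to Givental \cite{Giv}. Together
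with double points, they are the only singularities needed to realize an
arbitrary compact surface as a Lagrangian surface in $\cx^2$. Local polynomial
convexity at transverse double points is proved in \cite{SS2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to an Extremal Problem}\label{s.red}

In this section we show that certain functions cannot attain a minimum on the
trace of a hull. Nothing here is specific to umbrellas. Polynomials are always
holomorphic, and $J$ denotes multiplication by $i$ on tangent vectors.

\subsection{The trace of the hull}
For a compact set $K\subset\cx^2$, the \emph{polynomial hull} $\widehat K$
consists of the points $b$ such that $|P(b)|\le\max_K|P|$ for all polynomials
$P$, and $K$ is \emph{polynomially convex} if $\widehat K=K$. The
\emph{essential hull} and its \emph{trace} are the compact sets
\[
\ess K=\overline{\widehat K\setminus K},\qquad \trc K=\ess K\cap K .
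\]
Rossi's local maximum principle \cite{Ros} (see also \cite{St}) says that every
compact set $F\subset\widehat K$ lies in the polynomial hull of
$(F\cap K)\cup\partial F$, where $\partial F$ is the boundary of $F$ relative
to $\widehat K$. We use it in the following form.

\begin{lemma}\label{l.ray}
Let $b\in\ess K\cap\overline{\B}_r$, and put
\[
Y_r=(\trc K\cap\overline{\B}_r)\cup(\ess K\cap\partial\B_r).
\]
Then $b\in\widehat{Y_r}$. For any polynomial $P$, every closed ray in $\cx$
starting at $P(b)$ meets $P(Y_r)$.
\end{lemma}

\begin{proof}
Take $F=\ess K\cap\overline{\B}_r$. The set
$F\setminus Y_r=(\widehat K\setminus K)\cap\B_r$ is open in $\widehat K$ and
disjoint from $K$. Hence $(F\cap K)\cup\partial F\subset Y_r$, and
$b\in\widehat{Y_r}$. It follows that $P(b)$ lies in the polynomial hull of the
planar set $P(Y_r)$. By Runge's theorem, $P(b)$ is not in the unbounded
component of $\cx\setminus P(Y_r)$.
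\end{proof}

\subsection{Hulls contained in a wedge}
The next proposition takes the place of Duval's theorem. Its last step is the
classical argument for the local polynomial convexity of totally real
manifolds, cf.\ \cite[Section~1.6]{St}.

\begin{prop}\label{p.key}
Let $S\subset\cx^2$ be an embedded totally real surface of class $C^2$, let
$a\in S$, and let $K$ be a compact set which near $a$ is contained in $S$.
Suppose that real $C^2$ functions $\rho_1,\rho_2,\tau$, defined near $a$, and a
vector $\xi\in T_aS$ satisfy the following conditions:
\begin{enumerate}[(i)]
\item $d\rho_1\wedge d\rho_2\ne0$ at $a$, and near $a$ we have $\rho_j=0$ on
$S$ and $\rho_j\le0$ on $\widehat K$, $j=1,2$;
\item $d\rho_1(J\xi)>0>d\rho_2(J\xi)$;
\item $d\tau(\xi)=0$, but $d\tau$ does not vanish identically on $T_aS$;
\item $\tau\ge\tau(a)$ on $\trc K$ near $a$.
\end{enumerate}
Then $a\notin\trc K$.
\end{prop}

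\begin{proof}
\emph{Step 1: coordinates.} Move $a$ to the origin, and multiply $\rho_2$ by a
positive constant so that $d\rho_1(J\xi)+d\rho_2(J\xi)=0$. With the
differentials taken at the origin, put
\[
\zeta_j=\alpha_j+i\beta_j=-d\rho_j\circ J-i\,d\rho_j,\qquad j=1,2.
\]
These functions are complex linear, and their common kernel is
$T_0S\cap JT_0S=\{0\}$. So $\zeta=\alpha+i\beta$ is a system of coordinates, in
which $T_0S=\{\beta=0\}$. Norms and balls will refer to these coordinates.
Since $\alpha_1+\alpha_2$ vanishes on $\xi\neq 0$, the restriction of $d\tau$
to $T_0S$ is a positive multiple of $\sigma(\alpha_1+\alpha_2)$, where
$\sigma=1$ or $\sigma=-1$. By (i), (iv) and Taylor's formula, there is $C>0$
such that near the origin
\begin{equation}\label{e.taylor}
\begin{gathered}
\beta_1,\beta_2\ge-C|\zeta|^2\ \text{ on }\widehat K,\qquad
|\beta|\le C|\zeta|^2\ \text{ on }S,\\
\sigma(\alpha_1+\alpha_2)\ge-C|\zeta|^2\ \text{ on }\trc K .
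\end{gathered}
\end{equation}
Replacing $\zeta$ by $C\zeta$, we may assume that $C=1$.

\smallskip
\emph{Step 2: near the origin, $|\beta|\le|\zeta|/2$ on $\ess K$.} Consider the
polynomials
\[
Q(\zeta)=\zeta_1^2+\zeta_2^2,\qquad
f(\zeta)=\zeta_1+\zeta_2+(66\sigma+5i)\,Q(\zeta).
\]
Note that $Q(\zeta)-|\zeta|^2=2i(\beta_1\zeta_1+\beta_2\zeta_2)$. We can
therefore choose $0<r<1$ such that $K\cap\overline{\B}_r\subset S$, and such
that on $\overline{\B}_r$ we have \eqref{e.taylor}, $|f|\le2|\zeta|$, and
\[
f=\zeta_1+\zeta_2+(66\sigma+5i)|\zeta|^2+R,\qquad |R|\le\tfrac12|\beta| .
\]
The first inequality in \eqref{e.taylor} gives
$\beta_j\ge|\beta_j|-2|\zeta|^2$, whence
\begin{equation}\label{e.hull}
\Im f\ge\tfrac12|\beta|+|\zeta|^2\quad\text{on }\widehat K\cap\overline{\B}_r .
\end{equation}
On the trace, the other two give $\Im f\le(2+5+1)|\zeta|^2$ and
$\sigma\Re f\ge(-1+66-1)|\zeta|^2$, whence
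\begin{equation}\label{e.trace}
8\Im f\le\sigma\Re f\quad\text{on }\trc K\cap\overline{\B}_r .
\end{equation}

Now let $b\in\ess K$ with $|b|<r^2/2$. By Lemma~\ref{l.ray}, the horizontal ray
$\{f(b)-\sigma\lambda:\lambda\ge0\}$ contains $f(q)$ for some $q\in Y_r$. By
\eqref{e.hull}, $|q|^2\le\Im f(q)=\Im f(b)<r^2$, and so $q\in\trc K$. Using
\eqref{e.hull} at $b$ and \eqref{e.trace} at $q$, we obtain the required bound:
\[
4|\beta(b)|\le8\Im f(b)=8\Im f(q)\le\sigma\Re f(q)\le\sigma\Re f(b)\le2|b| .
\]

\smallskip
\emph{Step 3: conclusion.} Fix $0<\delta<r^2/2$ so small that
$S\cap\overline{\B}_\delta$ lies in a graph
$\{\beta=h(\alpha),\ |\alpha|\le\delta\}$, where $h(0)=0$ and $h$ has Lipschitz
constant at most $1/2$. Suppose that $0\in\trc K$. Then there are points
$b\in\widehat K\setminus K$ arbitrarily close to the origin. For such a point
put
\[
b'=\alpha(b)+ih(\alpha(b)),\qquad P_b(\zeta)=Q(\zeta-b')+|b-b'|^2 .
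\]
The vector $b-b'$ is purely imaginary, so $P_b(b)=0$. If
$\zeta\in K\cap\overline{\B}_\delta$, then
\[
\Re P_b(\zeta)\ge\tfrac34|\alpha-\alpha(b)|^2+|b-b'|^2>0,
\]
since the vanishing of both terms would force $\zeta=b'=b\notin K$. On
$\ess K\cap\partial\B_\delta$, Step~2 gives
$\Re Q=|\zeta|^2-2|\beta|^2\ge\delta^2/2$, and $P_b\to Q$ uniformly there as
$b\to0$. Thus $\Re P_b>0$ on $Y_\delta$ when $b$ is close to the origin. The
ray $(-\infty,0]$ then misses $P_b(Y_\delta)$, contrary to Lemma~\ref{l.ray}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calculation of the Wedge}\label{s.wedge}

In this section we verify conditions (i) and (ii) of Proposition~\ref{p.key}
for the surface $S=\phi(\Sigma)\setminus\{0\}$. From now on $(x,u,y,v)$ denote
the components of $\phi^{-1}$. They are real coordinates of class $C^2$ near
the origin, in which $\phi(\Sigma)$ is parametrized by \eqref{e.pi}. The
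complex structure, norms, balls and convexity remain the standard ones of
$\cx^2$. Because $\phi$ is symplectic, we still have
\begin{equation}\label{e.tame}
\omega=dx\wedge dy+du\wedge dv,\qquad \omega(\xi,J\xi)=|\xi|^2 .
\end{equation}
Since $\omega$ vanishes on $S$, this shows that $S$ is totally real. By
\eqref{e.pi}, the functions
\begin{equation}\label{e.rhog}
\rho=x^2+\tfrac94u^2-y(y^2+v^2),\qquad g=xy-\tfrac32uv
\end{equation}
vanish on $\phi(\Sigma)$. We set
\[
\rho_1=\rho+\e g,\qquad \rho_2=\rho-\e g .
\]

\begin{lemma}\label{l.wedge}
There exist $\e>0$ and $r>0$ such that $\rho_1,\rho_2\le0$ on $\widehat K$ for
every compact set $K\subset\phi(\Sigma)\cap\overline{\B}_r$.
\end{lemma}

\begin{proof}
A real quadratic form $A$ on $\cx^2$ is the sum of its Hermitian part
$\frac12(A(\xi)+A(J\xi))$ and the real part of a quadratic polynomial. The
quadratic term of $\rho$ at the origin is
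$A(\xi)=dx(\xi)^2+\frac94du(\xi)^2$. Its Hermitian part is positive definite:
if $dx$ and $du$ vanish on both $\xi$ and $J\xi$, then $\xi=0$ by
\eqref{e.tame}. Fix $\e>0$ so small that the same holds for $\rho_1$ and
$\rho_2$. Then there are polynomials $H_j$ such that $\rho_j-\Re H_j$ has
positive definite Hessian at the origin, and so is convex on some
$\overline{\B}_r$.

Let $b\in\widehat K\subset\overline{\B}_r$. A convex function lies above its
tangent affine function at $b$, and the latter is the real part of a
polynomial. Hence there is a polynomial $P$ with $\Re P\le\rho_j$ on
$\overline{\B}_r$ and with equality at $b$. Therefore
$\rho_j(b)=\Re P(b)\le\max_K\Re P\le0$.
\end{proof}

Next, consider the vector field
\[
X=x\frac{\partial}{\partial x}-\frac32u\frac{\partial}{\partial u}
-y\frac{\partial}{\partial y}+\frac32v\frac{\partial}{\partial v}.
\]
It is the Hamiltonian field of $g$, that is, $\omega(X,\cdot)=dg$. It is
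tangent to $S$, where it corresponds under \eqref{e.pi} to
$-\frac12t\,\partial/\partial t+\frac32s\,\partial/\partial s$.

\begin{lemma}\label{l.field}
After decreasing $r$, at every point of $S\cap\overline{\B}_r$ we have
\[
d\rho_1\wedge d\rho_2\ne0,\qquad d\rho_1(JX)>0>d\rho_2(JX).
\]
\end{lemma}

\begin{proof}
At the point of $S$ with parameters $(t,s)\neq(0,0)$,
\begin{align*}
d\rho&=2ts\,dx+3t^3\,du-(3t^4+s^2)\,dy-2t^2s\,dv,\\
dg&=t^2\,dx-\tfrac32s\,du+ts\,dy-t^3\,dv .
\end{align*}
The coefficients of $dx\wedge du$ and $du\wedge dy$ in $d\rho\wedge dg$ are
$-3t(t^4+s^2)$ and $-\frac32s(t^4+s^2)$. They are not both zero, so
$d\rho_1\wedge d\rho_2=-2\e\,d\rho\wedge dg\ne0$.

As $(t,s)\to0$ we have $|d\rho|=o(t^2+|s|)$. On the other hand, $dy(X)=-t^2$
and $dv(X)=\frac32s$, so $|X|\ge c\,(t^2+|s|)$ for some $c>0$. Thus
$|d\rho|<\e|X|$ on $S$ near the origin, and \eqref{e.tame} yields
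\[
|d\rho(JX)|<\e|X|^2=\e\,\omega(X,JX)=\e\,dg(JX).
\]
This is the second assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Step: the Extremal Point}\label{s.final}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $r$ be so small that $\phi(\Sigma)\cap\overline{\B}_r$ is compact and
Lemmas~\ref{l.wedge} and~\ref{l.field} apply. Let $K$ be a compact subset of
$\phi(\Sigma)\cap\overline{\B}_r$. We claim that $\trc K\subset\{0\}$. If not,
choose a function $\tau$ and a point $a\in\trc K\setminus\{0\}$ as follows.
\begin{enumerate}[(a)]
\item If $xy=t^3s$ is not identically zero on $\trc K$, let $\tau=\pm xy$, with
the sign chosen so that the minimum of $\tau$ on $\trc K$ is negative. Let $a$
be a point where this minimum is attained. Then $d(t^3s)\ne0$ at $a$, because
$t\neq0$ there, and $d\tau(X)=0$ everywhere.
\item Otherwise, $x=ts$ is identically zero on $\trc K$. Let $\tau=x$, and let
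$a$ be any point of $\trc K\setminus\{0\}$. Then $d(ts)\ne0$ and
$d\tau(X)=x=0$ at $a$.
\end{enumerate}
In both cases conditions (iii) and (iv) of Proposition~\ref{p.key} hold with
$\xi=X(a)$. Conditions (i) and (ii) hold by Lemmas~\ref{l.wedge}
and~\ref{l.field}. Hence $a\notin\trc K$, a contradiction which proves the
claim.

Being empty or a single point, $\trc K$ is polynomially convex.
Lemma~\ref{l.ray}, applied with a ball that contains $\widehat K$, now gives
$\ess K\subset\trc K\subset K$. Therefore $\widehat K\setminus K$ is empty.
\end{proof}

\begin{rem}
The assumption that $\phi$ is symplectic entered only through \eqref{e.tame}.
All that the proof needs is that the form $dx\wedge dy+du\wedge dv$, written in
the components of $\phi^{-1}$, be bounded below on the pairs $(\xi,J\xi)$ by a
positive multiple of $|\xi|^2$ near the origin. By continuity it suffices to
know this at the origin. In particular, Theorem~\ref{t.main} holds for every
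local $C^2$ diffeomorphism $\phi$ whose differential at the origin is
symplectic.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BM} M. Brunella and M. Miari, \emph{Topological equivalence of a plane
vector field with its principal part defined through Newton polyhedra},
J. Differential Equations \textbf{85} (1990), 338--366.

\bibitem{B} A. D. Bruno, \emph{Local methods in nonlinear differential
equations}, Springer-Verlag, Berlin, 1989.

\bibitem{Duv} J. Duval, \emph{Surfaces convexes dans un bord pseudoconvexe},
Ast\'erisque \textbf{217} (1993), 103--118.

\bibitem{Giv} A. B. Givental, \emph{Lagrangian imbeddings of surfaces and the
open Whitney umbrella}, Funktsional. Anal. i Prilozhen. \textbf{20} (1986),
no.~3, 35--41.

\bibitem{Jor} B. J\"oricke, \emph{Local polynomial hulls of discs near isolated
parabolic points}, Indiana Univ. Math. J. \textbf{46} (1997), 789--826.

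\bibitem{MS} O. Mitrea and R. Shafikov, \emph{Open Whitney umbrellas are
locally polynomially convex}, Proc. Amer. Math. Soc. \textbf{144} (2016),
5319--5332.

\bibitem{OPW} A. G. O'Farrell, K. J. Preskenis and D. Walsh, \emph{Holomorphic
approximation in Lipschitz norms}, Contemp. Math. \textbf{32} (1984), 187--194.

\bibitem{Ros} H. Rossi, \emph{The local maximum modulus principle}, Ann. of
Math. (2) \textbf{72} (1960), 1--11.

\bibitem{SS1} R. Shafikov and A. Sukhov, \emph{Local polynomial convexity of
the unfolded Whitney umbrella in $\cx^2$}, Int. Math. Res. Not. IMRN (2013),
no.~22, 5148--5195.

\bibitem{SS2} R. Shafikov and A. Sukhov, \emph{Polynomially convex hulls of
singular real manifolds}, Trans. Amer. Math. Soc. \textbf{368} (2016),
2469--2496.

\bibitem{St} E. L. Stout, \emph{Polynomial convexity}, Progress in Mathematics,
vol.~261, Birkh\"auser, Boston, 2007.

\end{thebibliography}

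\end{document}
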